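\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\og}{\bar g}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\mathrm{dv}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Holography for conformal submanifolds of high codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

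\begin{abstract}
The singular Yamabe problem attaches a canonical metric to the complement of a
conformal submanifold of dimension $m$ and codimension $d$, provided that
$d\le m+1$. We construct a holographic theory for all the remaining
codimensions $d\ge m+2$. As was proposed by Curry, Gover and Snell, the
defining density is replaced by a weighted $(d-1)$-form. Our equation asks that
this form be harmonic in the scale in which it has unit length.

We prove that the equation has a smooth, natural and unique formal solution up
to a critical order, with no exceptional codimensions. For $m$ even there is an
obstruction at that order, and it is the gradient of a Willmore energy. On a
closed manifold we prove global existence and uniqueness, under a necessary
homological condition and with no curvature assumption. The resulting metric is
asymptotic to $H^{m+1}\times S^{d-1}$. Its volume anomaly is the Willmore
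energy, and for $m$ odd its renormalised volume is a non-local conformal
invariant of the embedding. The conformal Killing forms that cut out
distinguished submanifolds as curved orbits are exact solutions.
\end{abstract}

\noindent{\small\emph{2020 Mathematics Subject Classification.}
Primary: 53C18, 53C40; Secondary: 53A55, 58A14, 35J92.}

\smallskip
\noindent{\small\emph{Key words and phrases.} Conformal geometry, submanifolds,
holography, renormalised volume, Willmore energy, $p$-harmonic forms.}

\tableofcontents

\section{Introduction}

A hypersurface in a closed conformal manifold $(M,\cc)$ singles out a metric on
its complement, namely the complete metric in $\cc$ of constant negative scalar
curvature \cite{LN,AM,ACF,Maz}. This converts conformal questions about the
hypersurface into Riemannian questions about the complement. It is the basis of
the holographic theory of Gover and Waldron \cite{GoW1,GoW2} and Graham
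\cite{Gr}. There the metric comes from a defining density whose jets are locally
determined up to a critical order. The obstruction at that order generalises the
Willmore operator, and is the gradient of the logarithmic term in the volume.

Curry, Gover and Snell \cite{CGS} developed the tractor calculus of submanifolds
$\Sigma^m\subset M^n$ of any codimension $d=n-m$. They found that distinguished
submanifolds occur as zero loci of conformal Killing forms of degree $d-1$. On
this evidence they proposed, at the end of their article, that there should be a
holographic theory of general submanifolds in which a weighted $(d-1)$-form
takes the place of the defining density. They did not give an equation for it.

Two other approaches have since been studied. Blitz and \v{S}ilhan \cite{BS} use
$d$ defining densities. They meet obstructions at low order, and their
invariants depend in general on a framing of the normal bundle. Kushtagi and
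McKeown \cite{KM} use the singular Yamabe metric, and obtain renormalised
volumes, energies and their variations when $d\le m+1$. That restriction is
essential for the global theory. For $d\ge m+2$ there is no complete solution of
negative scalar curvature \cite{AM}. Solutions of positive scalar curvature are
known under a sign condition on $\cc$, but they form infinite-dimensional
families \cite{MP}. As is explained in \cite{KM}, this leaves no canonical
metric and no meaningful renormalised volume. Moreover, in certain codimensions
the formal solution itself breaks down early. The range $d\ge m+2$ contains all
but finitely many codimensions for each $m$; it includes all curves in
dimensions $n\ge4$.

Here we give an equation for the weighted form, and solve it both formally and
globally throughout the range $d\ge m+2$. Together with \cite{KM}, this provides
a canonical singular metric and a renormalised volume for every closed oriented
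submanifold of the sphere, of any positive dimension and codimension. The same
holds in any closed oriented conformal manifold, given the cohomological datum
described below.

Our equation is the conformally invariant case of the equation of $p$-harmonic
forms \cite{U,Ham}. For $2$-forms this is known in physics as conformal
electrodynamics \cite{HM}. When $d=m+2$ it is linear, and for $(m,n)=(2,6)$ the
anomaly below is that of an abelian Wilson surface \cite{HS,Gus}. The idea of
treating a singularity along $\Sigma$ as a boundary condition on
$H^{m+1}\times S^{d-1}$ appears in \cite{Maz,Kap}. Willmore energies with the
same leading term as ours are known in all codimensions from minimal
submanifolds of formal Poincar\'e--Einstein spaces \cite{GrW,GR}; see also
\cite{AG,CKLTY}. To give global invariants, that construction needs a choice of
Einstein filling and of minimal submanifold. Ours takes place in $M$ itself.

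\subsection{Main results and an overview}

Throughout, $(M^n,\cc)$ is an oriented conformal manifold of Riemannian
signature and $\Sigma^m$ is an oriented embedded submanifold. We assume, and
write,
\[
 m\ge1,\qquad d=n-m\ge m+2,\qquad q=d-1,\qquad p=n/q\in(1,2].
\]
We write $r$ for the distance to $\Sigma$ in some metric $\og\in\cc$, and
$|S^q|$ for the volume of the unit sphere. As in \cite{CGS}, $\bg$ is the
conformal metric, $[w]$ indicates conformal weight $w$, and
$N_{a_1\cdots a_d}$ is the unit normal form of $\Sigma$.

A \emph{defining form} for $\Sigma$ is a smooth section $k$ of
$\Lambda^qT^*M[d]$, defined near $\Sigma$, such that
\[
 k=0\quad\text{and}\quad \nabla_{a_1}k_{a_2\cdots a_d}=N_{a_1\cdots a_d}
 \qquad\text{along }\Sigma .
\]
Its length has weight $1$. So, off $\Sigma$, it determines a scale, a metric and
an unweighted form:
\begin{equation}\label{dict}
 \sigma=|k|,\qquad g=\sigma^{-2}\bg,\qquad \eta=\sigma^{-d}k .
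\end{equation}
Here $|\eta|_g=1$. Conversely $k=|\eta|^{-d/q}\eta$ and $g=|\eta|^{2/q}\bg$. We
require $\eta$ to be closed and coclosed for $g$. In any other scale this reads
\begin{equation}\label{E}
 \dd\eta=0,\qquad \dd\Phi(\eta)=0,\qquad\text{where}\quad
 \Phi(\eta)=|\eta|^{p-2}*\eta .
\end{equation}

\begin{thm}\label{local}
There is a defining form $k$, unique modulo $O(r^{m+2})$, such that
\begin{equation}\label{approx}
 |\dd\eta|_g+|\dd\Phi(\eta)|_g=O(r^{m+1}).
\end{equation}
Its $(m+1)$-jet along $\Sigma$ is conformally invariant and is given by
universal polynomials in the jets of the metric. It determines a local conformal
invariant $\cB\in\Gamma(N^*\Sigma[-m])$ with the following properties.
\begin{enumerate}
\item If the error in \eqref{approx} can be improved to $O(r^{m+2})$, then
$\cB=0$. The converse holds when $d\ge m+3$.
\item If $m$ is odd, then $\cB=0$.
\item If $m=2\ell$ and $\Sigma_t\subset\R^n$ is the graph of
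$t\nu:\R^m\to\R^d$, then
\[
 \frac{d}{dt}\Big|_{t=0}\cB
 =\frac{(-1)^\ell\,q\,|S^q|}{d\,4^\ell(\ell!)^2}\,\Delta^{\ell+1}\nu,
 \qquad \Delta=-\textstyle\sum_i\partial_i^2 .
\]
\end{enumerate}
\end{thm}

Suppose now that $M$ and $\Sigma$ are closed. Call a class
$a\in H^q(M\setminus\Sigma;\R)$ \emph{admissible} if its period on every small
normal sphere is $|S^q|$. By the Thom isomorphism and the exact sequence of the
pair $(M,M\setminus\Sigma)$, such a class exists exactly when $[\Sigma]=0$ in
$H_m(M;\R)$. It is unique if $H^q(M;\R)=0$. Both conditions hold when $M$ is a
real homology sphere.

\begin{thm}\label{global}
Let $M$ and $\Sigma$ be closed. Every admissible class contains exactly one
continuous weak solution $\eta$ of \eqref{E} on $M\setminus\Sigma$ for which
$|\eta|^{-d/q}\eta$ agrees with a defining form up to $o(r)$. This solution is
locally H\"older continuous, and is smooth wherever it is non-zero, in
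particular near $\Sigma$. Moreover
\[
 |\eta|^{-d/q}\eta=k+O(r^{s+1})\qquad\text{for some }s>m,
\]
where $k$ is the form of Theorem \ref{local}.
\end{thm}

The boundary condition forces the class of $\eta$ to be admissible, so the
homological hypothesis is necessary. The tensor $g=|\eta|^{2/q}\bg$ depends only
on $(M,\cc,\Sigma,a)$. It is a smooth metric except at possible zeros of $\eta$,
which form a compact subset of $M\setminus\Sigma$.

\begin{thm}\label{volume}
The metric $g$ of Theorem \ref{global} satisfies
\[
 \operatorname{Vol}_g\{r>\epsilon\}
 =\sum_{0\le 2j<m}c_{2j}\,\epsilon^{2j-m}+\cA\log\frac1\epsilon+\cV+o(1).
\]
\begin{enumerate}
\item If $m$ is odd, then $\cA=0$ and $\cV$ is independent of $\og\in\cc$. It is
not determined by the germ of $\cc$ along $\Sigma$.
\item If $m$ is even, then $\cA$ is independent of $\og\in\cc$ and is the
integral over $\Sigma$ of a local invariant. It is thereby defined for every
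closed $\Sigma$, and under a variation of $\Sigma$ with normal velocity $\nu$,
\[
 \dot\cA=p\int_\Sigma\cB(\nu)\,\dv_\Sigma .
\]
\end{enumerate}
\end{thm}

For surfaces in Euclidean space $\cA$ is a non-zero multiple of the Willmore
energy, plus a topological term; see Example \ref{surfaces}. The last result
connects the construction with \cite{CGS}. Let $L$ be the BGG splitting operator
of the conformal Killing form equation, and let $N_{A_1\cdots A_d}$ be the
tractor normal form.

\begin{thm}\label{tractor}
The form of Theorem \ref{local} satisfies
$L(k)_{A_1\cdots A_d}=\frac1dN_{A_1\cdots A_d}$ along $\Sigma$. So $\Sigma$ is
distinguished if, and only if, $L(k)$ is parallel in the directions tangent to
$\Sigma$. Moreover, any defining form that is a decomposable conformal Killing
form solves \eqref{E} exactly.
\end{thm}

The proofs rest on one Liouville theorem for the linearised equation on
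$H^{m+1}\times S^q$, which we prove in Section \ref{model}. Applied to
homogeneous forms, it gives the formal theory of Section \ref{formal}. Applied
to rescaled limits, it gives the asymptotics of the global solution, which is
found by convex minimisation in Section \ref{glob}. Theorems \ref{volume} and
\ref{tractor} are proved in Sections \ref{vol} and \ref{orbits}.

\section{Conventions and the geometry near a submanifold}

Wedge products of orthonormal covectors have unit length, and
$\alpha\wedge*\beta=\ip\alpha\beta\,\dv$. All Laplacians are non-negative. Since
$pq=n$, the map $\Phi$ on $q$-forms is conformally invariant, and
$\eta\wedge\Phi(\eta)=|\eta|^p\dv$ is the volume form of $g=|\eta|^{2/q}\bg$.

\subsection{The model}

On $\R^m_x\times(\R^d_y\setminus0)$ write $y=r\theta$ with $|\theta|=1$. The
metric
\[
 \frac{\dd x^2+\dd y^2}{r^2}=\frac{\dd x^2+\dd r^2}{r^2}+\dd\theta^2
\]
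is that of $H\times S=H^{m+1}\times S^q$, and we call this space the
\emph{model}. Let $E=\sum y^\alpha\partial_{y^\alpha}$, and abbreviate
$\dd x^1\wedge\cdots\wedge\dd x^m$ to $\dd x$. The parallel forms
\[
 \eta_0=r^{-d}\iota_E(\dd y^1\wedge\cdots\wedge\dd y^d)=\dv_S,\qquad
 \omega_0=*\eta_0=\pm r^{-m-1}\dd r\wedge\dd x
\]
give a solution of \eqref{E}. Let $V^j_s$ be the space of smooth $j$-forms on
the model that are invariant under translation in $x$, and are multiplied by
$t^s$ under pullback by $\delta_t(x,y)=(tx,ty)$, $t>0$. We regard them as
sections of a vector bundle over $S^q$.

\subsection{Edge forms}

Fix $\og\in\cc$ and put $g_0=r^{-2}\og$. Let $\pi:SN\to\Sigma$ be the unit normal
bundle. Polar Fermi coordinates $(x,r,\theta)$ identify a punctured
neighbourhood of $\Sigma$ with the interior of a collar $X$ of $SN$. Following
\cite{MazEdge}, an \emph{edge form} is a combination of wedge products of the
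$\dd x^i/r$ and $\dd y^\alpha/r$ with coefficients smooth on $X$. Edge forms are
preserved by $\dd$. They do not depend on $\og$, since $X$ is the oriented
blow-up of $\Sigma$, and the ratio of two distance functions is smooth and
positive on it.

For unweighted forms, $O(r^s)$ always refers to the $g_0$-norm. If $\varphi$ is
$r^s$ times an edge form, with $s\in\mathbb Z$, then at each point of $\Sigma$
it has a \emph{leading part}
\[
 [\varphi]_s=\lim_{t\to0}t^{-s}\delta_t^*\varphi\in V_s,
 \qquad\text{and}\qquad [\dd\varphi]_s=\dd[\varphi]_s .
\]
Here $\delta_t$ is dilation in coordinates centred at the point. Intrinsically,
$[\varphi]_s$ is a form on $T_xM\setminus T_x\Sigma$, and it does not depend on
$\og$. Similarly $\delta_t^*g_0$ converges smoothly on compact sets to the model
metric, locally uniformly in the centre.

If $k$ is a defining form, then $\eta$ is an edge form with $[\eta]_0=\eta_0$.
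The $\og$-components of $k/r$ and of $r^q\eta$ are related by a diffeomorphism
of the set of non-zero $q$-forms. So an error $O(r^s)$ in $\eta$ corresponds to
an error $O(r^{s+1})$ in the $\og$-norm of $k$.

\begin{lem}\label{radial}
Let $\varphi$ be a continuous closed form of positive degree on the interior of
$X$, with $\varphi=O(r^s)$ for some $s>m$. Then
$T\varphi=\int_0^r\iota_{\partial_r}\varphi\,\dd r$ satisfies
$\dd T\varphi=\varphi$ and $T\varphi=O(r^s)$. If $\varphi$ is an edge form, so is
$T\varphi$.
\end{lem}

\begin{proof}
The coefficient of $\dd x^I\wedge\dd\theta^J$ in $\varphi$ is $O(r^{s-|I|})$, and
that of $\dd r\wedge\dd x^I\wedge\dd\theta^J$ is $O(r^{s-|I|-1})$. As
$|I|\le m<s$, the first tends to zero and the second is integrable. The claims
follow from the homotopy formula.
\end{proof}

\section{The linear theory on the model}\label{model}

The derivative of $\Phi$ at $\eta_0$ is $*A$, where
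\[
 A\beta=\beta+(p-2)\ip\beta{\eta_0}\eta_0
\]
is symmetric and positive definite. So the linearisation of \eqref{E} is
\begin{equation}\label{lin}
 \dd\beta=0,\qquad \dd*A\beta=0 .
\end{equation}
Put $\Box=\Delta_H+(p-1)\Delta_S$. The first non-zero eigenvalue of $\Delta_S$ on
functions is $q$, with the linear functions as eigenfunctions. We have
\begin{equation}\label{numbers}
 (p-1)q=m+1,\qquad \Delta_Hr^s=-s(s-m)r^s .
\end{equation}

Write $\dd^*$ for the codifferential. Suppose that $\dd\beta=0$ and
$\dd^*(A\beta+e)=0$ for some $q$-form $e$, and put $f=\ip\beta{\eta_0}$. Then
$\Delta\beta=-(p-2)\dd\dd^*(f\eta_0)-\dd\dd^*e$. The $\eta_0$-component of this
equation is
\begin{equation}\label{feq}
 \Box f=-\ip{\dd\dd^*e}{\eta_0}.
\end{equation}
In the other direction, for a function $\phi$, the closed form
$\beta=\dd\dd^*(\phi\eta_0)$ satisfies
\begin{equation}\label{potential}
 \ip\beta{\eta_0}=\Delta_S\phi,\qquad \dd^*A\beta=\dd^*\big((\Box\phi)\eta_0\big).
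\end{equation}
The solutions that come from translating $\R^m$ by $\nu\in\R^d$ are of this type.
Indeed the $S$-component of the constant field $\nu$ is $\nabla_S\phi_\nu$, where
$\phi_\nu=r^{-1}\ip\nu\theta$. Hence
\begin{equation}\label{betanu}
 \beta_\nu:=\cL_\nu\eta_0=-\dd\dd^*(\phi_\nu\eta_0),\qquad
 \ip{\beta_\nu}{\eta_0}=-q\phi_\nu,\qquad \Box\phi_\nu=0 .
\end{equation}

\subsection{A Liouville theorem}

\begin{lem}\label{maxp}
Let $u\ge0$ be continuous on $H$. Suppose that, where $u>0$, it is smooth and
$\Delta_Hu+\lambda u\le0$. If $u\le C(1+r^s)$ and $\lambda>\max\{0,s(s-m)\}$,
then $u=0$.
\end{lem}

\begin{proof}
Let $\varrho$ be the distance from a point of $H$, and put
$w=(1+r^s)(\cosh\varrho)^\varepsilon$. By \eqref{numbers}, and since
$|\nabla\log(1+r^s)|\le|s|$, we have $\Delta_Hw+\lambda w>0$ for small
$\varepsilon>0$. So $u/w$ has no positive maximum. But $u/w$ tends to zero at
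infinity.
\end{proof}

\begin{prop}\label{liouville}
Let $\beta$ solve \eqref{lin} on the model, with $|\beta|\le C(1+r^s)$ for some
real $s$.
\begin{enumerate}
\item Suppose that $s(s-m)<1$ and $\int_S\beta=0$. If $q=m+1$, suppose also that
$\int_S*\beta=0$. Then $\beta=0$.
\item Suppose that $q\ge m+2$, $s(s-m)\le m+1$ and $\ip\beta{\eta_0}=0$. Then
$\beta=0$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case, $f=\ip\beta{\eta_0}$ has mean zero on each sphere, and
$\Box f=0$. By Kato's inequality and \eqref{numbers}, Lemma \ref{maxp} applies to
$u=\|f\|_{L^2(S)}$ with $\lambda=m+1$. So $f=0$ in both cases. Then $\beta$ is
closed and coclosed.

Write $\beta=\sum_{j=1}^{m+1}\beta_j$, where $\beta_j$ has degree $j$ on $H$ and
degree $q-j$ on $S$. Each $\beta_j$ satisfies $(\Delta_H+\Delta_S)\beta_j=0$.
Suppose that $\beta\ne0$, and take the least $j$ with $\beta_j\not\equiv0$. Then
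$\dd\beta=0$ gives $\dd_S\beta_j=0$.

If $j=q$, then $q=m+1$ and $\beta=h\omega_0$ with $h$ constant on each sphere.
The condition $\int_S*\beta=0$ gives $h=0$, a contradiction.

If $j<q$, then $\Delta_S\ge(q-j)(j+1)$ on closed $(q-j)$-forms \cite{GM}. On
$j$-forms on $H$ we have $\Delta_H=\nabla^*\nabla-j(m+1-j)$. So Kato's inequality
gives $\Delta_Hu+\lambda u\le0$ for $u=\|\beta_j\|_{L^2(S)}$, where
\[
 \lambda=(q-j)(j+1)-j(m+1-j)=(q-m-1)(j+1)+(m+1-j).
\]
Now $\lambda\ge1$ if $q=m+1$, and $\lambda\ge m+2$ if $q\ge m+2$. Lemma
\ref{maxp} gives $\beta_j=0$, again a contradiction.
\end{proof}

Let $\cK_s\subset V^q_s$ be the space of solutions of \eqref{lin}.

\begin{cor}\label{kernels}
We have $\cK_s=0$ for $1\le s\le m$. The space $\cK_0$ is spanned by $\eta_0$,
together with $\omega_0$ if $q=m+1$. If $q\ge m+2$ and $s\in\{-1,m+1\}$, then
$\beta\mapsto r^{-s}\ip\beta{\eta_0}$ is an isomorphism from $\cK_s$ to the linear
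functions on $S$. In particular $\cK_{-1}=\{\beta_\nu:\nu\in\R^d\}$ in that case.
\end{cor}

\begin{proof}
The periods in Proposition \ref{liouville} are independent of the sphere, since
the forms are closed (note that $A$ is the identity when $q=m+1$). So they vanish
by homogeneity if $s\ne0$. For $s=0$ we remove them by subtracting multiples of
$\eta_0$ and $\omega_0$. This proves the first two statements. For
$s\in\{-1,m+1\}$, the equation $\Box f=0$ says that $r^{-s}f$ is linear. The map
is then onto by \eqref{potential}, and injective by Proposition
\ref{liouville}(2).
\end{proof}

\subsection{The indicial problem}

Below, \emph{equivariant} refers to $\mathrm{SO}(m)\times\mathrm{SO}(d)$. A
continuous equivariant linear map between the spaces $V_s^j$ can be applied
fibrewise to smooth families of leading parts over $\Sigma$.

\begin{lem}\label{closed}
Let $s\ge1$ be an integer and $j\in\{q,m+1\}$. Every closed element of $V_s^j$
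lies in $\dd V_s^{j-1}$, after subtracting a multiple of $\dd x\wedge\dd r/r$ in
the case $(s,j)=(m,m+1)$. Every smooth family of such closed elements over
$\Sigma$ is the leading part of a closed edge form
\begin{equation}\label{lift}
 \dd(r^s\alpha)+\pi^*\rho\wedge\dd r/r .
\end{equation}
Here $\alpha$ is an edge form, and $\rho$ is an $m$-form on $\Sigma$ that is zero
unless $(s,j)=(m,m+1)$.
\end{lem}

\begin{proof}
Write the element as $\sum_I\dd x^I\wedge\varphi_I$. Each $\varphi_I$ is a closed
form on $\R^d\setminus0$, and $(s-|I|)\varphi_I=\dd\iota_E\varphi_I$. This deals
with $|I|\ne s$. If $|I|=s$, then $\varphi_I=b+(\dd r/r)\wedge b'$, where $b$ and
$b'$ are closed forms on $S^q$ of degrees $j-s$ and $j-s-1$. As $1\le j-s<q$, the
form $b$ is exact. So is $b'$, unless its degree is zero, which forces
$(s,j)=(m,m+1)$. Hodge theory on $S^q$ makes the choice of primitives linear,
continuous and equivariant, and the second statement follows.
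\end{proof}

For $\varphi\in V^j_{m-s}$ and $\chi\in V_s^{n-j}$, write
$\varphi\wedge\chi=r^mF(\theta)\,\dv$ and put $(\varphi,\chi)=\int_SF$. If
$\xi\in V_m^{n-1}$, then $\dd\xi$ is $\dd x\wedge\dd r/r$ times an exact form on
$S$. So we may integrate by parts in this pairing.

\begin{prop}\label{indicial}
Let $\tau\in V_s^{m+1}$, and consider the equation
\begin{equation}\label{ind}
 \tau=*A\beta-\gamma,\qquad \beta\in V_s^q\text{ and }\gamma\in V_s^{m+1}
 \text{ closed}.
\end{equation}
For $s=1,\dots,m$ it has a unique solution, which depends continuously and
equivariantly on $\tau$. For $s=m+1$, a necessary condition for a solution is that
$(\beta_\nu,\tau)=0$ for all $\nu$. This is sufficient if $q\ge m+2$.
\end{prop}

\begin{proof}
Regard $P(\alpha,\alpha')=*A\,\dd\alpha-\dd\alpha'$ as a differential operator
$V_s^{q-1}\oplus V_s^m\to V_s^{m+1}$ on $S^q$. Up to signs, its transpose is
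$\beta\mapsto(\dd*A\beta,\dd\beta)$ on $V^q_{m-s}$. This has injective principal
symbol: if $\xi\ne0$, $\xi\wedge\beta=0$ and $\iota_\xi A\beta=0$, then
$\beta=\xi\wedge\beta'$ and so $\ip{A\beta}\beta=0$. Thus $PP^*$ is elliptic. It
follows that the range of $P$ is the annihilator of $\cK_{m-s}$, and that $P$ has
a continuous equivariant right inverse on its range.

Now use Corollary \ref{kernels}. For $1\le s<m$, the operator $P$ is onto. For
$s=m$, the closed form $r^m\omega_0=\pm\dd x\wedge\dd r/r$ may be added to
$\gamma$, and it pairs non-trivially with $\eta_0$. If $q=m+1$ it may also be
added to $\beta$. Its Hodge dual pairs non-trivially with $\omega_0$ and trivially
with $\eta_0$. So these additions span the cokernel. Uniqueness for $s\le m$ is
the statement $\cK_s=0$. For $s=m+1$, Lemma \ref{closed} shows that \eqref{ind} is
solvable exactly when $\tau$ is in the range of $P$, that is, when $\tau$
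annihilates $\cK_{-1}$.
\end{proof}

\section{The canonical defining form}\label{formal}

\subsection{The formal solution and the obstruction}

It is convenient to keep both closure conditions in \eqref{E} exact, and to allow
the error to fall on the algebraic relation between the two forms.

\begin{defn}
A \emph{pair of order $s$} consists of closed edge forms $\eta$ and $\omega$, of
degrees $q$ and $m+1$, such that $[\eta]_0=\eta_0$ and
$\tau:=\omega-\Phi(\eta)=O(r^s)$. Here $s\ge1$.
\end{defn}

\begin{prop}\label{pairs}
There is a pair of order $m+1$. It is unique modulo $O(r^{m+1})$, over any open
subset of $\Sigma$. The quantity
\begin{equation}\label{Bdef}
 \cB(\nu)=\big(\beta_\nu,[\tau]_{m+1}\big)
\end{equation}
is independent of the pair, and is a conformally invariant section of
$N^*\Sigma[-m]$.
\end{prop}

\begin{proof}
The Euler class of $SN$ vanishes, because $d>m$. So there is a closed $q$-form
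$\psi$ on $SN$ with fibre integral $|S^q|$. After subtracting an exact form, found
by Hodge theory on the fibres, we may assume that $\psi$ restricts to the round
volume form on each fibre. Then
\begin{equation}\label{start}
 \eta=\psi,\qquad \omega=\pm r^{-m-1}\dd r\wedge\pi^*\dv_\Sigma
\end{equation}
is a pair of order $1$.

Given a pair of order $s$, add to it closed edge forms that are $O(r^s)$, with
leading parts $\beta$ and $\gamma$. This changes $[\tau]_s$ by $\gamma-*A\beta$.
For $s\le m$, Proposition \ref{indicial} and Lemma \ref{closed} therefore produce
a pair of order $s+1$.

If two pairs of order $m+1$ first differed at an order $s\le m$, the leading part
of the difference would give a non-zero solution of \eqref{ind} with $\tau=0$.
This is impossible. So their errors $[\tau]_{m+1}$ differ by $\gamma-*A\beta$,
with $\beta$ and $\gamma$ closed. By Proposition \ref{indicial} this does not
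affect \eqref{Bdef}.

Pairs, leading parts and the forms $\beta_\nu$ are independent of $\og$. The only
dependence on $\og$ is through the factor $r^m$ in the pairing, and this gives the
weight $-m$.
\end{proof}

When $d\ge m+3$ we can fix one further coefficient, for a given $\og$. The forms
$r^{m+2}*\beta_\nu$ span a complement to the annihilator of $\cK_{-1}$ in
$V_{m+1}^{m+1}$. So Proposition \ref{indicial} and Corollary \ref{kernels} give a
pair of order $m+1$, unique modulo $O(r^{m+2})$, such that at each point of
$\Sigma$:
\begin{itemize}
\item $[\tau]_{m+1}=r^{m+2}*\beta_\nu$ for some $\nu$;
\item the coefficient of $r^{m+1}$ in $|\eta|_{g_0}$ is orthogonal to the linear
functions of $\theta$.
\end{itemize}
We call this pair \emph{normalised}. It has order $m+2$ exactly when $\cB=0$.

\subsection{Smoothness across the submanifold}

So far the solution is smooth only in polar coordinates. Given a pair of order
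$m+1$, expand the components of $k=|\eta|_{\og}^{-d/q}\eta$, in the basis
$\dd x^I\wedge\dd y^J$, as $\sum_{s\ge0}r^{s+1}k_s(x,\theta)$. As in the scalar
problem of \cite{KM}, smoothness is a question of which spherical harmonics
occur.

\begin{prop}\label{smooth}
For $s\le m$, the term $r^{s+1}k_s$ is a homogeneous polynomial in $y$, whose
coefficients are universal polynomials in the jets of $\og$. The same holds for
$s=m+1$ if $d\ge m+3$ and the pair is normalised. Also $\cB$ is a universal
polynomial in the jets of $\og$, and it vanishes if $m$ is odd.
\end{prop}

\begin{proof}
Take Fermi coordinates centred at a point of $\Sigma$ and orthonormal there. Let
$h_j$ be the term of degree $j\ge1$ in the Taylor series of $\og$. By the Gauss
lemma, the Fermi condition is exactly that $h_j(E,\cdot)=0$ for all $j$. Write
$G_j$ for the linear space of such tensors $h_j$.

Run the recursion in this chart, with $\psi=\eta_0$. Identify $T_x\Sigma$ with
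$\R^m$ using the symmetric square root of $\og_{ij}(x,0)$. Each step consists of
differentiation, of pointwise operations analytic in the metric, and of fixed
linear operators in $\theta$. So $k_s(0,\cdot)$ and $\cB(0)$ are polynomials in
finitely many of the $h_j$. By uniqueness they are equivariant.

\emph{Parity.} For real $t\ne0$, the metric $t^{-2}\delta_t^*\og$ has Taylor terms
$t^jh_j$. By uniqueness, its solution has components $t^{-1}k(tx,ty)$ to the order
in question. (Equation \eqref{E} is insensitive to orientations and to the sign of
$\eta$.) Give $h_j$ weight $j$. Taking $t>0$ shows that $k_s(0,\cdot)$ is
homogeneous of weight $s$. Taking $t=-1$ then gives
\begin{equation}\label{parity}
 k_s(0,-\theta)=(-1)^{s+1}k_s(0,\theta).
\end{equation}
In the same way $\cB$ has weight $m+1$. It does not depend on the orientations,
and $\delta_{-1}$ reverses $\nu$. So $(-1)^{m+1}\cB=-\cB$, and $\cB=0$ for $m$
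odd.

\emph{Degree.} Consider the circle group that rotates $z=y^1+iy^2$, and call its
weights \emph{charges}. A complex symmetric tensor of degree $j$ that involves
only charges greater than $j$ has the form
\[
 h=Q\,\dd z^2+\sum_v b_v\,z^j\,\dd z\,\dd v ,
\]
where $Q$ is a polynomial and $v$ runs over the coordinates other than $y^1,y^2$.
If $h(E,\cdot)=0$, then the $\dd v$-components give $b_v=0$, and then $Q=0$. Hence
the charges of $G_j$ lie in $[-j,j]$.

It follows that the span of all the $k_s(0,\cdot)$, as the metric varies, has
charges in $[-s,s]$. Constant forms have charges in $[-1,1]$. So the components of
the $k_s(0,\cdot)$ span a finite-dimensional $\mathrm{SO}(d)$-invariant space of
functions on $S^q$, with charges at most $s+1$. The spherical harmonics of degree
$l$ form an irreducible module that contains $z^l$. So only degrees $l\le s+1$
occur. With \eqref{parity}, this says that $r^{s+1}k_s$ is a polynomial.
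\end{proof}

\subsection{The proof of Theorem \ref{local}}

By Proposition \ref{smooth} and a partition of unity, there is a defining form
whose associated $\eta$ agrees with that of a pair of order $m+1$ modulo
$O(r^{m+1})$. Since $\dd$ preserves the order of vanishing of edge forms,
\eqref{approx} holds. If $d\ge m+3$ and $\cB=0$, the normalised pair gives the
error $O(r^{m+2})$ in the same way.

Conversely, suppose that a defining form has error $O(r^s)$, with $s\ge m+1$. By
Lemma \ref{radial},
\[
 \big(\eta-T\dd\eta,\ \Phi(\eta)-T\dd\Phi(\eta)\big)
\]
is a pair of order $s$. For $s=m+1$ this gives uniqueness, and hence conformal
invariance. For $s=m+2$ it gives $\cB=0$. This proves everything except the last
item.

For that item, construct pairs for the graphs $\Sigma_t$ by the recursion above.
They are smooth in $t$ in Fermi coordinates, and we may take them to equal
$(\eta_0,\omega_0)$ at $t=0$. Let $\beta$ and $\gamma$ be their $t$-derivatives at
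$t=0$, taken at fixed points of $\R^n\setminus\R^m$. These are closed, each is
$r^{-1}$ times an edge form, and $[\beta]_{-1}=-\beta_\nu$. Since $\tau$ vanishes
identically at $t=0$, we have $\gamma-*A\beta=*e$ with $e=O(r^{m+1})$, and
$\dot\cB(\xi)=(\beta_\xi,*[e]_{m+1})$. Put $f=\ip\beta{\eta_0}$. By \eqref{feq} we
have $\Box f=O(r^{m+1})$. Integrating by parts with \eqref{betanu} gives
\begin{equation}\label{Bdot}
 \dot\cB(\xi)=r^{-m}\int_S\phi_\xi\,[\Box f]_{m+1}.
\end{equation}

Write the part of $f$ that is linear in $\theta$ as
$\sum_{s\ge-1}r^s\ip{u_s(x)}\theta$, so that $u_{-1}=q\nu$. On this part $\Box$
acts by
\[
 r^su_s\longmapsto(s+1)(m+1-s)\,r^su_s+r^{s+2}\Delta u_s .
\]
With $m=2\ell$ we obtain $4j(\ell+1-j)u_{2j-1}=-\Delta u_{2j-3}$ for
$1\le j\le\ell$. So the coefficient of $r^{m+1}$ is
\[
 \Delta u_{m-1}=\frac{(-1)^\ell q}{4^\ell(\ell!)^2}\,\Delta^{\ell+1}\nu .
\]
Since $\int_S\ip\xi\theta\ip u\theta=|S^q|\ip\xi u/d$, the formula follows from
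\eqref{Bdot}. \qed

\section{Global solutions}\label{glob}

Let $M$ and $\Sigma$ be closed, and extend $r$ to a smooth positive function on
$M\setminus\Sigma$. Then $g_0$ is complete, with bounded geometry. All norms and
volumes in this section are those of $g_0$.

We use the interior regularity theorem of Uhlenbeck \cite{U}, as extended by
Hamburger \cite{Ham} to all $p>1$ and to Riemannian metrics. \emph{An $L^p$ weak
solution of \eqref{E} on a coordinate ball is H\"older continuous on the
concentric ball of half the radius. The exponent and the H\"older norm are
uniform when the $L^p$ norm is bounded and the metric ranges over a
$C^\infty$-compact set.}

We also use interior Schauder estimates for the system $\dd\beta=0$,
$\dd^*(\mathsf A\beta+e)=0$, where $\mathsf A$ is positive definite and H\"older
continuous. To obtain them, write locally $\beta=\dd\alpha$ with $\dd^*\alpha=0$.
Then $\dd^*\mathsf A\dd\alpha+\dd\dd^*\alpha=-\dd^*e$ is a strongly elliptic
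system in divergence form. In the same gauge, the usual bootstrap shows that a
H\"older continuous solution of \eqref{E} is smooth wherever it is non-zero.

\subsection{Existence}

Fix an admissible class $a$, and let $(\eta_*,\omega_*)$ be the pair constructed
in Proposition \ref{pairs}. Since $q>m$, a class in $H^q(SN)$ is determined by its
fibre periods. So $\eta_*$ represents the restriction of $a$. After shrinking the
collar, we may extend it to a smooth closed form in the class $a$.

By \eqref{start} and \eqref{lift}, the form $\omega_*$ has a bounded primitive in
the punctured collar. It is a combination of $r^{-m}\pi^*\dv_\Sigma$, of
$(\log r)\,\pi^*\rho$ and of edge forms. Cutting this off, we extend $\omega_*$ to
$M\setminus\Sigma$, with
\begin{equation}\label{exact}
 \omega_*=\dd\xi,\qquad \xi\text{ and }\omega_*\text{ bounded}.
\end{equation}

Let $p'$ be the exponent conjugate to $p$, and define
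\[
 Y(\eta)=\frac1p|\eta|^p+\frac1{p'}|\omega_*|^{p'}-\frac{\eta\wedge\omega_*}{\dv}.
\]
By Young's inequality $Y\ge0$, with equality exactly when $\Phi(\eta)=\omega_*$.
Also $Y$ is convex in $\eta$, and $Y\ge|\eta|^p/2p-C$. Near $\Sigma$ we have
$Y(\eta_*)=O(|\tau|^2)=O(r^{2m+2})$, while $\dv$ is comparable with
$r^{-m-1}\dd r\,\dd\theta\,\dd x$. So $\int Y(\eta_*)<\infty$.

Minimise $\int Y(\eta)$ over the closed $L^p_{\rm loc}$ forms in the class $a$.
These are the forms with $\int(\eta-\eta_*)\wedge\chi=0$ for every smooth closed
$\chi$ of compact support. A minimising sequence has a subsequence that converges
weakly in $L^p$ on each compact set. The constraint passes to the limit. By
convexity and positivity of $Y$, the limit $\eta$ is a minimiser.

Adding the derivative of a compactly supported form to $\eta$ does not change the
integral of the last term of $Y$, because $\omega_*$ is closed. So $\eta$ is a
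weak solution of \eqref{E}. Its $L^p$ norms on balls of a fixed small radius are
uniformly bounded. By the regularity theorem, $\eta$ is bounded and uniformly
H\"older continuous. Thus $Y(\eta)$ is uniformly continuous and integrable, and so
it tends to zero as $r\to0$. By the equality case of Young's inequality,
\begin{equation}\label{bc}
 |\eta-\eta_*|\to0\qquad\text{as }r\to0 .
\end{equation}
This is the boundary condition of Theorem \ref{global}.

\subsection{Asymptotics}

Fix $s\in(m,m+1)$ with $s(s-m)<1$.

\begin{prop}\label{decay}
Every continuous weak solution of \eqref{E} that satisfies \eqref{bc} has
$\eta-\eta_*=O(r^s)$.
\end{prop}

\begin{proof}
Put $\beta=\eta-\eta_*$ and $\gamma=\Phi(\eta)-\omega_*$. These forms are closed
and tend to zero. The normal spheres have bounded volume, so the periods of
$\beta$ over them vanish. So do those of $\gamma$, if $q=m+1$. On a small collar
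$U=\{0<r\le r_1\}$ we have
\[
 \gamma=*\mathsf A\beta-\tau,\qquad
 *\mathsf A=\int_0^1D\Phi(\eta_*+t\beta)\,\dd t,\qquad
 \tau=\omega_*-\Phi(\eta_*).
\]
Here $\mathsf A$ is uniformly positive definite and, by the regularity theorem,
uniformly H\"older continuous.

For $\varepsilon>0$ let $C_\varepsilon=\sup_U|\beta|/(\varepsilon^s+r^s)$, which
is finite. It suffices to bound $C_\varepsilon$ as $\varepsilon\to0$. Suppose that
$C_i=C_{\varepsilon_i}\to\infty$. Choose points at which the quotient is at least
$C_i/2$, and let $t_i$ be the values of $r$ there. Since $\beta$ is bounded,
$t_i\to0$. In Fermi coordinates centred at the foot points on $\Sigma$, define
\[
 \beta^{(i)}=\frac{\delta_{t_i}^*\beta}{C_i(\varepsilon_i^s+t_i^s)} .
\]
The domains of these forms exhaust the model. In the metrics $\delta_{t_i}^*g_0$
they satisfy $|\beta^{(i)}|\le1+r^s$, and $|\beta^{(i)}|\ge\frac12$ at some point
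of the compact set $\{x=0,\ r=1\}$.

The rescaled metrics converge to the model metric, and the rescaled $\mathsf A$
converge to $A$ by \eqref{bc}. The correspondingly normalised $\tau$ is
$O(t_i^{m+1-s}/C_i)$ on compact sets, together with its derivatives. By the
Schauder estimates, a subsequence of the $\beta^{(i)}$ converges locally uniformly
to a non-zero solution of \eqref{lin}. It is smooth by ellipticity, it is bounded
by $1+r^s$, and its periods vanish. This contradicts Proposition
\ref{liouville}(1).
\end{proof}

\subsection{The proof of Theorem \ref{global}}

It remains to prove uniqueness. We record a minimising property at the same time.

\begin{prop}\label{minimise}
Let $\eta\in a$ be a continuous weak solution of \eqref{E} that satisfies
\eqref{bc}. Let $\eta'\in a$ be any continuous closed form with
$\eta'-\eta=O(r^s)$. Then
\[
 \int_{M\setminus\Sigma}\big(|\eta'|^p-|\eta|^p\big)\,\dv\ge0,
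\]
with equality only if $\eta'=\eta$.
\end{prop}

\begin{proof}
The integral converges because $s>m$. Put $\beta=\eta'-\eta$. By strict convexity
of $|\cdot|^p$, it suffices to show that $\int\beta\wedge\Phi(\eta)=0$.

The closed form $\gamma=\Phi(\eta)-\omega_*$ is $O(r^s)$, by Proposition
\ref{decay}. Let $\zeta$ be a cutoff that is supported in the collar and equals
$1$ near $\Sigma$. By Lemma \ref{radial} and \eqref{exact},
\[
 \Phi(\eta)=\gamma_c+\dd\xi',\qquad \gamma_c=\gamma-\dd(\zeta T\gamma),\qquad
 \xi'=\xi+\zeta T\gamma .
\]
Here $\gamma_c$ is closed with compact support, and $\xi'$ is bounded. As $\beta$
is exact, $\int\beta\wedge\gamma_c=0$. To integrate $\beta\wedge\dd\xi'$ by parts,
insert a cutoff with bounded derivative that varies only on
$\{\epsilon<r<2\epsilon\}$. This region has volume $O(\epsilon^{-m})$. So the
error is $O(\epsilon^{s-m})$, and $\int\beta\wedge\dd\xi'=0$.
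\end{proof}

Two solutions in the class $a$ that satisfy \eqref{bc} differ by $O(r^s)$, by
Proposition \ref{decay}. Applying Proposition \ref{minimise} in both directions
shows that they are equal. This completes the proof of Theorem \ref{global}. \qed

\section{Renormalised volume and Willmore energies}\label{vol}

In this section we prove Theorem \ref{volume}.

\subsection{The expansion and its invariance}

The parity argument here follows \cite{KM}. Let $k$ be the smooth form of Theorem
\ref{local}. By Theorem \ref{global}, near $\Sigma$ the volume form of $g$ differs
by an integrable form from
\[
 |k|_{\og}^{-n}\,\dv_{\og}=r^{-m-1}F(x,r,\theta)\,\dd r\,\dd\theta\,\dv_\Sigma .
\]
Call a smooth function on $X$ \emph{even} if its Taylor series in $r$ is invariant
under $(r,\theta)\mapsto(-r,-\theta)$. Smooth functions on $M$ are even. So
$|k|^2/r^2$ is even, and hence so is $F=\sum F_jr^j$. Thus $F_j$ has fibre
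integral zero for $j$ odd. This gives the expansion, with
\[
 \cA=\int_{SN}F_m .
\]
By Proposition \ref{smooth} this is the integral over $\Sigma$ of a local
invariant of weight $m$. It vanishes for $m$ odd.

Let $\hat r$ be the distance function of another metric in $\cc$. Since $\hat r^2$
is smooth on $M$ near $\Sigma$, the ratio $\hat r/r$ is even. So
$\{\hat r>\epsilon\}=\{r>\epsilon\,b(x,\epsilon,\theta)\}$, where $b$ is positive
and is even in $(\epsilon,\theta)$. The two volumes differ by
\[
 \epsilon^{-m}\int_{SN}\Big(\sum_{j<m}\epsilon^jF_j\,\frac{b^{j-m}-1}{j-m}
 +\epsilon^mF_m\log b\Big)+o(1).
\]
This contains no term in $\log\epsilon$, so $\cA$ is invariant. The integrand is
even, so for $m$ odd its coefficient of $\epsilon^m$ has integral zero. Thus $\cV$
is invariant for $m$ odd.

To see that $\cV$ is not local, take a small ball in $M\setminus\Sigma$ on which
$\eta$ is close to the decomposable form $\eta_0$. Stretch the metric slightly,
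inside this ball, in the $q$ directions of the normal spheres. On the model, a
stretch by the factor $\lambda>1$ multiplies $|\eta_0|^p\dv$ by $\lambda^{q-n}$.
So the change strictly decreases the integral of $|\eta|^p\dv$ over the ball. By
Propositions \ref{decay} and \ref{minimise}, passing to the solution for the new
conformal structure cannot increase the volume. Thus $\cV$ strictly decreases,
although $\cc$ is unchanged near $\Sigma$.

\subsection{The gradient of the anomaly}

Suppose that $\Omega$ is an integer power of $r$ times an edge $n$-form. Let
$\Res\Omega$ be the coefficient of $\log(1/\epsilon)$ in
$\int_{\epsilon<r<r_1}\Omega$. It vanishes if $\Omega=O(r^{m+1})$. By Stokes'
theorem it also vanishes if $\Omega$ is the derivative of a form of the same
kind. For any pair of order $m+1$,
\[
 \cA=\Res\Lambda(\og,\eta),\qquad\text{where}\quad
 \Lambda(\og,\eta)=|\eta|_{\og}^p\,\dv_{\og}.
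\]

Given a variation $\Sigma_t$, choose isometries $N\Sigma\to N\Sigma_t$ that cover
it. The normal exponential maps turn these into diffeomorphisms $\varphi_t$ of
tubular neighbourhoods, with $\varphi_0$ the identity. Let $Z=\dot\varphi$ at
$t=0$. Its normal part along $\Sigma$ is $\nu$. We may now fix $\Sigma$ and vary
the metric through $\varphi_t^*\og$. The coordinates $r$ and $\theta$ and the form
$\psi$ are then independent of $t$. The recursion gives pairs that are smooth in
$t$, and
\begin{equation}\label{Adot}
 \dot\cA=\Res\big(\partial_{\og}\Lambda\cdot\cL_Z\og\big)
 +p\Res\big(\dot\eta\wedge\Phi(\eta)\big).
\end{equation}

The second term vanishes. Indeed $\dot\eta=\dd\alpha+\pi^*\rho\wedge\dd r/r$ by
\eqref{lift}, where $\alpha$ is an edge form and $\rho=0$ unless $q=m+1$. Since
$\dot\eta$ is bounded, we may replace $\Phi(\eta)$ by $\omega$. Then
$\dd\alpha\wedge\omega$ is exact. The remaining product is $O(r^m)$, with leading
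part a multiple of $r^m\omega_0\wedge\omega_0=0$. So it is $O(r^{m+1})$.

For the first term we use the naturality of $\Lambda$:
\[
 \dd\,\iota_Z\Lambda=\cL_Z\Lambda
 =\partial_{\og}\Lambda\cdot\cL_Z\og+p\,\cL_Z\eta\wedge\Phi(\eta).
\]
Now $\Phi(\eta)=\omega-\tau$, and
$\cL_Z\eta\wedge\omega=\dd(\iota_Z\eta\wedge\omega)$. So \eqref{Adot} becomes
$\dot\cA=p\Res(\cL_Z\eta\wedge\tau)$. The form $\cL_Z\eta$ is $r^{-1}$ times an
edge form. Its leading part is $\beta_\nu$, because $\eta_0$ is invariant under
tangential translations. By \eqref{Bdef},
\[
 \dot\cA=p\int_\Sigma\big(\beta_\nu,[\tau]_{m+1}\big)\,\dv_\Sigma
 =p\int_\Sigma\cB(\nu)\,\dv_\Sigma .
\]
This completes the proof of Theorem \ref{volume}. \qed

\begin{example}\label{surfaces}
Let $\Sigma$ be a closed oriented surface in $\R^n$, with $n\ge6$. The local
scalar invariants of weight two are spanned by the Gauss curvature and $|H|^2$,
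where $H$ is now the mean curvature vector. At a plane, the linearised gradient
of $\int|H|^2$ is $\frac12\Delta^2$. Comparing this with Theorems \ref{local}(3)
and \ref{volume}(2) gives
\[
 \cA=-\frac{n\,|S^{n-3}|}{2(n-2)}\int_\Sigma|H|^2\,\dv_\Sigma+C_n\,\chi(\Sigma)
\]
for a constant $C_n$.
\end{example}

\section{Distinguished submanifolds and curved orbits}\label{orbits}

\begin{proof}[Proof of Theorem \ref{tractor}]
Work in a scale in which $\Sigma$ is minimal. There the tractor normal form has
$N_{a_1\cdots a_d}$ in its $\mathbb Z$-slot, and no other component
\cite[Section 3]{CGS}. Now use the formula for $L$ in \cite[Section 6.3]{CGS}.
Along $\Sigma$, the slots of $L(k)$ that are given by $k$ and by its divergence
vanish, and the $\mathbb Z$-slot is $\frac1dN_{a_1\cdots a_d}$.

The remaining slot is a $q$-form that is linear in $\nabla^2k$. By the proof of
Proposition \ref{smooth} it has weight one, and so it is an equivariant linear
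function of the second fundamental form. The latter is trace-free. The trace-free
symmetric square of $\R^m$ has no $\mathrm{SO}(m)$-component in common with
$\Lambda^*\R^m$. So this slot vanishes, and $L(k)=\frac1dN$ along $\Sigma$. By
\cite[Theorem 1.1]{CGS}, $\Sigma$ is distinguished exactly when the tractor normal
form is parallel along it.

Now let $k$ be a decomposable conformal Killing form. By conformal invariance,
$\eta$ is a conformal Killing form for $g$. That is,
\[
 \nabla_v\eta=\iota_v\mu+v^\flat\wedge\kappa ,
\]
where $\mu$ and $\kappa$ are non-zero constant multiples of $\dd\eta$ and
$\dd^*\eta$. Being decomposable and of unit length, $\eta$ is the volume form of a
distribution $D$ of rank $q\ge2$, and $D^\perp$ has rank $m+1\ge2$. Grade forms by
their degree on $D^\perp$. Then $\nabla_v\eta$ has degree $1$, and so
$\mu=\mu_1+\mu_2$ and $\kappa=\kappa_0+\kappa_1$. The components of degrees $0$
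and $2$ in the equation give
\[
 v^\flat\wedge\kappa_0=0=\iota_v\mu_2\quad(v\in D),\qquad
 \iota_v\mu_1=0=v^\flat\wedge\kappa_1\quad(v\in D^\perp).
\]
By the rank conditions, all four components vanish. So $\eta$ is parallel for $g$,
and \eqref{E} holds.
\end{proof}

In particular, let $k$ be a normal conformal Killing form whose tractor $L(k)$ is
simple and spacelike, and suppose that its zero locus $\Sigma$ is non-empty. By
\cite[Theorem 7.3 and Remark 7.2]{CGS}, $\Sigma$ is a distinguished submanifold,
along which $L(k)$ is a locally constant multiple of the tractor normal form. So,
for a suitable orientation of $\Sigma$, a constant multiple of $k$ is a defining
form. It is decomposable because $L(k)$ is simple. Hence it is the form of Theorem
\ref{local}, and $\cB=0$. If $M$ is closed, it also gives the global solution of
Theorem \ref{global} in its own cohomology class. These curved orbits are thus
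exact solutions of \eqref{E}, in the same way that Poincar\'e--Einstein metrics
are exact solutions of the singular Yamabe problem.

\end{document}
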